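\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp trace asymptotics on polytopes]{Sharp Szeg\H{o}-type trace asymptotics for ergodic operators on large polytopes}
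\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a bounded selfadjoint ergodic operator on $L^2(\R^d)$ and $P$ a lattice polytope, not necessarily convex. We show that the averaged trace of $h(A_{LP})$ is a polynomial in $L$ up to $o(L^{d-r})$ if the squared kernel of $A$ has a finite $r$-th moment and $h\in B^{\max\{r,2\}}_{\infty,1}$. For $r=d$ this is a full expansion, and the moment condition is also necessary. For rapidly decaying kernels we treat non-smooth $h$. In particular, the averaged von Neumann entanglement entropy of localized free fermions has a full expansion for $d\le3$. An example shows that it need not have one for $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $b$ be a bounded real function on the circle, with Fourier coefficients $b_k$. In their trace form, the limit theorems of Szeg\H{o} \cite{Sz15,Sz52} state that
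\begin{equation}\label{eq:szego}
\Tr h\big((b_{j-k})_{j,k=1}^L\big)=a_0L+a_1+o(1)\qquad(L\to\infty).
\end{equation}
The right hypothesis on the symbol is $\sum_k|k||b_k|^2<\infty$. It is sufficient for smooth $h$, see \cite{Ib,Wi82,Pe89} for results of this kind, and the choice $h(\lambda)=\lambda^2$ shows that it is necessary.

In dimension $d\ge2$ one compresses a convolution operator $A$ to a dilated domain $LP$. For smooth symbols and smooth $\partial P$, the trace of $h(A_{LP})$ has an expansion to all orders \cite{Wi85}. Less is known if $P$ has corners. Two terms were found for polytopes in \cite{Wi60,Do}, and for piecewise smooth domains and non-smooth $h$ in \cite{So}. For Toeplitz matrices on boxes, $d+1$ terms are known under a factorization hypothesis on the symbol, see \cite{Th} and the account in \cite{Pf}. Pfirsch \cite{Pf} obtained all three terms for planar polygons, smooth symbols and entire $h$. Bollmann \cite{Bo} studied the massless Dirac operator on cubes.

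The same questions can be asked for $A=g(H)$ with $H$ an ergodic Schr\"odinger operator \cite{KP}. For a localized Fermi projection, Elgart, Pastur and Shcherbina \cite{EPS} found the leading term, of order $L^{d-1}$, of the averaged entanglement entropy of a cube; see \cite{PS} for a recent survey. The work closest to ours is that of Dietlein \cite{Di}. For cubes, and under reflection and permutation symmetry, he proved the full expansion
\begin{equation}\label{eq:full}
\E\Tr h(A_{LP})=\sum_{m=0}^da_mL^{d-m}+o(1)
\end{equation}
with a power-law remainder, in two situations. In the first, the kernel of $A$ decays exponentially on average and $h\in C^{4d+2}$. In the second, it decays like $|x-y|^{-q}$ with $q>4d$ and $h$ is analytic.

We prove \eqref{eq:full} for all lattice polytopes, with no symmetry assumption, provided that
\begin{equation}\label{eq:moment}
\E\int_{[0,1]^d}dx\int_{\R^d}dy\,(1+|x-y|)^d\,|A(x,y)|^2<\infty
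\end{equation}
and $h\in C^s$ for some $s>\max\{d,2\}$. Condition \eqref{eq:moment} is the $d$-dimensional form of the hypothesis behind \eqref{eq:szego}. For a convolution operator it says that the symbol lies in $H^{d/2}$. We show that it is necessary, and that $h\in C^s$ for all $s<d$ is not enough. We also determine the sharp order of the remainder. For rapidly decaying kernels we go on to non-smooth $h$. The R\'enyi entropy of order $\alpha$ of a localized projection has an expansion with remainder $O(L^{d-2-2\alpha+\eps})$, and this exponent is optimal for $d\ge2$ and $\alpha\ne2,3,\dots$

Our approach does not construct the coefficients face by face. Instead we show that the $(d+1)$-fold finite differences of the trace with respect to $L$ are small. Each difference is realized by a dilation about a different vertex of a simplex in $P$, so that near any given point one of the dilations leaves the domain unchanged. What remains is a sharp estimate of how $h(A_G)$ depends on distant parts of $G$.

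Section \ref{sec:model} contains the model and the results. Following the scheme of \cite{Di}, we divide the main result, Theorem \ref{th:main}, into an analytic and an algebraic statement. These are proved in Sections \ref{sec:analytic} and \ref{sec:algebraic}. Section \ref{sec:rough} treats non-smooth test functions, and Section \ref{sec:optimal} proves optimality.

\section{Model and Results}\label{sec:model}

\subsection{Model}

We write $|x|$ for the maximum norm, $\Lambda_R:=[-R,R]^d$, $Q_n:=n+[0,1)^d$ and $\D:=\{1,2,4,\dots\}$. Multiplication by the indicator function of a Borel set $G$ is denoted by $\chi_G$, and $\chi_n:=\chi_{Q_n}$. For operators, $\|\cdot\|_p$ is the Schatten (quasi-)norm.

Let $\G$ be $\Z$ or $\R$. We consider a measurable family $\omega\mapsto A=A_\omega$ of selfadjoint operators on $L^2(\R^d)$, indexed by a probability space and normalized by $\|A\|\le1$. We put $A_G:=\chi_GA\chi_G$ and assume the following throughout.
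\begin{itemize}
\item[$(\mathcal A)$] For each $j\in\G^d$ there are a measure preserving map $T_j$ and a unitary $U_j\psi=e^{i\theta_j(\cdot)}\psi(\cdot-j)$ such that $U_jA_\omega U_j^*=A_{T_j\omega}$. Moreover $\tau(|A|)<\infty$, where $\tau(Y):=\E\Tr\chi_0Y\chi_0$.
\end{itemize}
Operators with this transformation law are called covariant. The phases $\theta_j$ allow for magnetic fields, and ergodicity of $(T_j)$ is not needed. By $(\mathcal A)$, the operator $A$ has a kernel $A(x,y)$, and $\E\|A_G\|_1<\infty$ for bounded $G$. We use one of two decay conditions.
\begin{itemize}
\item[$(\cK_r)$] $M_r:=\sum_{n\in\Z^d}(1+|n|)^r\,\E\|\chi_0A\chi_n\|_2^2<\infty$.
\item[$(\cK_\infty)$] $\E\|\chi_0A\chi_n\|_q^q\le C_{q,N}(1+|n|)^{-N}$ for all $q\in(0,1]$ and $N\in\N$.
\end{itemize}
Condition $(\cK_d)$ is \eqref{eq:moment}, and $(\cK_\infty)$ implies $(\cK_r)$ for every $r$.

\begin{remark}\label{rem:setting}
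In \cite{Di} one has $A=g(H)$, and $\|\chi_mg(H)\chi_n\|_p$ is assumed to be uniformly bounded for every $p>0$ and every bounded, compactly supported $g$. This gives $\tau(|A|)<\infty$. By the inequality $\|Y\|_p^p\le\|Y\|^{p-p'}\|Y\|_{p'}^{p'}$ with small $p'$, the two decay hypotheses of \cite{Di} then have the following consequences.
\begin{itemize}
\item The bound $\|\chi_mA\chi_n\|\le C(1+|m-n|)^{-q}$ implies $(\cK_r)$ for all $r<2q-d$.
\item The bound $\E\|\chi_mA\chi_n\|\le Ce^{-\mu|m-n|}$ implies $(\cK_\infty)$. It holds in the regime of Anderson localization \cite{AENSS}.
\end{itemize}
Operators on $\ell^2(\Z^d)$ are included by identifying $\delta_n$ with the indicator function of $Q_n$.
\end{remark}

A \emph{$\G$-polytope} $P$ is a union of finitely many $d$-simplices with vertices in $\G^d$, any two of which are disjoint or meet in a common face. Every convex $d$-dimensional polytope with vertices in $\G^d$ is of this form. We study
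\[
F_h(L):=\E\Tr h(A_{LP})\qquad\text{as }\G\ni L\to\infty .
\]

Test functions are measured in Besov spaces \cite{Tr}. Fix an even Schwartz function $\varphi$ on $\R$ such that $\int\varphi(\lambda)e^{-it\lambda}d\lambda$ equals $1$ near $t=0$ and vanishes for $|t|\ge1$. Put $\varphi_\sigma:=\sigma\varphi(\sigma\,\cdot)$, $h_1:=h*\varphi$, and $h_\sigma:=h*(\varphi_\sigma-\varphi_{\sigma/2})$ for $1<\sigma\in\D$. The norm of $h$ in $B^s_{p,q}$ is the $\ell^q$-norm of $(\sigma^s\|h_\sigma\|_{L^p})_{\sigma\in\D}$. For $s>r>0$ the H\"older spaces satisfy
\[
C^s\subset B^r_{\infty,1}\subset C^r\subset B^r_{\infty,\infty}.
\]
If $\psi$ has compact support and $\gamma>0$, then
\begin{equation}\label{eq:cusp}
|\psi^{(k)}(\lambda)|\le C_k|\lambda-\lambda_0|^{\gamma-k}\ \text{ for all }k\ge0\quad\Longrightarrow\quad\psi\in B^{1+\gamma}_{1,\infty}.
\end{equation}
Indeed, in a smooth dyadic partition, the part of $\psi$ at distance about $2^{-j}$ from $\lambda_0$ contributes at most $C_k2^{-j(1+\gamma)}\min\{1,(2^j/\sigma)^k\}$ to $\|\psi_\sigma\|_{L^1}$.

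\subsection{Main results}

In all expansions, $m$ runs through integers in $[0,d]$.

\begin{theorem}\label{th:main}
Let $P$ be a $\G$-polytope, let $(\cK_r)$ hold for some $r>0$, and let $h:\R\to\mathbb C$ be compactly supported with $h(0)=0$.
\begin{enumerate}
\item[(i)] If $h\in B^{\max\{r,2\}}_{\infty,1}$, there are constants $a_m$ such that
\begin{equation}\label{eq:exp1}
F_h(L)=\sum_{m\le r}a_mL^{d-m}+o(L^{d-r}).
\end{equation}
In particular, \eqref{eq:full} holds under $(\cK_d)$ for all $h\in B^{\max\{d,2\}}_{\infty,1}$.
\item[(ii)] If $r>2$ and $h\in B^r_{\infty,\infty}$, there are constants $a_m$ such that
\begin{equation}\label{eq:exp2}
F_h(L)=\sum_{m<r}a_mL^{d-m}+\begin{cases}O(L^{d-r}),&r\notin\{1,\dots,d\},\\ O(L^{d-r}\log L),&r\in\{1,\dots,d\}.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

The R\'enyi entropy functions on $[0,1]$ are
\[
\eta_\alpha(\lambda):=\frac{\log(\lambda^\alpha+(1-\lambda)^\alpha)}{1-\alpha}\quad(0<\alpha\neq1),\qquad\eta_1(\lambda):=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda).
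\]
If $A$ is a Fermi projection, then $F_{\eta_\alpha}(L)$ is the averaged entanglement entropy of $LP$.

\begin{theorem}\label{th:rough}
Let $P$ be a $\G$-polytope and let $(\cK_\infty)$ hold. Then there are constants $a_m$ such that the following holds for every $\eps>0$.
\begin{enumerate}
\item[(i)] If $s>1$ and $h\in B^s_{1,\infty}$ is compactly supported with $h(0)=0$, then
\[
F_h(L)=\sum_{m<s}a_mL^{d-m}+O(L^{d-s+\eps}).
\]
\item[(ii)] If $A$ is a projection and $\alpha>0$, then
\[
F_{\eta_\alpha}(L)=\sum_{1\le m<2+2\alpha}a_mL^{d-m}+O(L^{d-2-2\alpha+\eps}).
\]
\end{enumerate}
\end{theorem}

None of the exponents in these remainders can be improved.

\begin{theorem}\label{th:optimal}
Let $\G=\Z$ and let $\Delta_k:=\{x\in\R^k:x_i\ge0,\ \sum_ix_i\le1\}$.
\begin{enumerate}
\item[(i)] Let $A$ satisfy $(\mathcal A)$, let $P=\Delta_d$, and let $h(\lambda)=\lambda^2$ on $[-1,1]$. Suppose that $F_h$ is a polynomial up to $O(L^{d-r})$. Then $(\cK_{r'})$ holds for all $r'<r$. If $r=d$, then $(\cK_d)$ holds.
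\item[(ii)] Let $P=[0,1]^d$ and $r>0$. There are a periodic $A$ satisfying $(\cK_\infty)$ and an $h\in B^r_{\infty,\infty}$, supported in $(0,1)$, such that $F_h$ is not a polynomial up to $o(L^{d-r})$.
\item[(iii)] Let $d\ge2$ and $P=\Delta_{d-1}\times[0,1]$. There is a periodic projection $A$ satisfying $(\cK_\infty)$ such that, for every $\alpha\notin\{2,3,\dots\}$, the function $F_{\eta_\alpha}$ is not a polynomial up to $o(L^{d-2-2\alpha})$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(i)] Consider the setting of \cite{Di}. For polynomial decay, the condition $q>4d$ is relaxed to $q>d$, and $h$ need not be analytic. For smooth $h$, the remainder improves from $O(L^{4d-q+\eps})$ to $O(L^{2d-2q+\eps})$. For exponential decay, $h\in C^{4d+2}$ is relaxed to $h\in B^s_{1,\infty}$ with $s>d$. For $h\in C^k$, the remainder improves from $O(L^{2d-(k-1)/2+\eps})$ to $O(L^{d-k})$.
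\item[(ii)] Let $\alpha\notin\{2,3,\dots\}$. The entropy of order $\alpha$ has a full expansion for all polytopes and all projections satisfying $(\cK_\infty)$ if and only if $d<2+2\alpha$. For the von Neumann entropy this means $d\le3$. For $\alpha=2,3,\dots$ the function $\eta_\alpha$ is smooth, and Theorem \ref{th:main} gives a remainder $O(L^{-\infty})$.
\item[(iii)] The projection onto finitely many Landau levels has a smooth kernel with Gaussian decay. It satisfies $(\mathcal A)$ with $\G=\R$, and $(\cK_\infty)$. So for every polygon its entropies equal $a_1L+a_2+O(L^{-2\alpha+\eps})$. Such a constant term was observed numerically in \cite{RS}.
\item[(iv)] The coefficients are unique, so they agree with those of \cite{Di,Pf} where those papers apply. Remark \ref{rem:cones} relates them to the tangent cones of $P$.
\item[(v)] If $\G=\Z$, the proofs also work for $L\in\theta+\N$, with coefficients depending on $\theta$. After rescaling, this covers polytopes with rational vertices.
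\item[(vi)] For $d\ge2$, the expansion \eqref{eq:full} holds in $B^d_{\infty,1}$ and fails in $B^d_{\infty,\infty}$. We do not decide whether it holds in the intermediate space $C^d$. Nor do we claim that two derivatives of $h$ are needed when $r<2$.
\end{enumerate}
\end{remarks}

We now state the two halves of Theorem \ref{th:main}. For a random operator $Y$ put $\tn{Y}_p:=(\E\|Y\|_p^p)^{1/p}$ and $\tn{Y}_\infty:=\operatorname{ess\,sup}\|Y\|$. These norms obey H\"older's inequality. Define
\begin{equation}\label{eq:defE}
\cE_h(R):=\sup\tn{\chi_{y+\Lambda_R}\{h(A_G)-h(A_{G'})\}\chi_{y+\Lambda_R}}_1,
\end{equation}
where the supremum is over $y\in\R^d$ and over Borel sets $G,G'$ that coincide on $y+\Lambda_{2R}$. For the entropies we also need
\[
\widetilde A_G:=\chi_GA\chi_{G^c}+\chi_{G^c}A\chi_G .
\]

\begin{theorem}\label{th:analytic}
Assume $(\cK_r)$ and let $h\in L^1(\R)$. With $C$ depending only on $d$, $r$ and $\varphi$,
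\begin{align}
\sum_{R\in\D}R^{r-d}\cE_h(R)&\le CM_r\|h\|_{B^{\max\{r,2\}}_{\infty,1}},\label{eq:loc1}\\
\sup_{R\in\D}R^{r-d}\cE_h(R)&\le CM_r\|h\|_{B^r_{\infty,\infty}}\qquad\text{if }r>2.\label{eq:loc2}
\end{align}
The same bounds hold if $A_G,A_{G'}$ are replaced by $\widetilde A_G,\widetilde A_{G'}$ in \eqref{eq:defE}.
\end{theorem}

\begin{theorem}\label{th:algebraic}
Let $P$ be a $\G$-polytope, let $r>0$, and let $h$ be Lipschitz with $h(0)=0$. If the sequence $(R^{r-d}\cE_h(R))_{R\in\D}$ is summable, then \eqref{eq:exp1} holds. If it is bounded, then \eqref{eq:exp2} holds.
\end{theorem}

Together these two statements give Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:analytic}}\label{sec:analytic}

We treat one frequency block $h_\sigma$ at a time. The geometric resolvent equation, iterated across nested cutoffs, expresses the difference in \eqref{eq:defE} through products of commutators. Each commutator is split into a small bounded part, a trace class part and a Hilbert--Schmidt part. The iteration is continued only along the first of these. A Gagliardo--Nirenberg inequality then allows us to sum over the scales $R$ or $\sigma$.

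We say that $f\in L^1(\R)$ has \emph{bandwidth} $\sigma$ if $f(\lambda)=\int_{-\sigma}^\sigma\hat f(t)e^{it\lambda}dt$. Such an $f$ is entire. Contour integrals are taken over $|z|=2$.

\subsection{A resolvent expansion}

The first lemma and its proof go back to Peller \cite{Pe06}.

\begin{lemma}\label{lem:peller}
Let $f$ have bandwidth $\sigma$, let $m\ge1$, and let $A_0,\dots,A_m$ be random selfadjoint contractions with resolvents $\sR_j=(z-A_j)^{-1}$. If $p_j\in[1,\infty]$ and $\sum_{j=1}^m1/p_j=1$, then
\[
\tn{\textstyle\oint f(z)\,\sR_0Y_1\sR_1\cdots Y_m\sR_m\,dz}_1\le C_m\|f\|_{L^\infty}\prod_{j=1}^m\tn{\sigma Y_j}_{p_j}.
\]
\end{lemma}

\begin{proof}
By Dyson's formula, the frequencies $t>0$ of $f$ contribute $2\pi i^{m+1}$ times
\[
\int_{\R_+^{m+1}}\hat f(u_0+\dots+u_m)\,e^{iu_0A_0}Y_1e^{iu_1A_1}\cdots Y_me^{iu_mA_m}\,du .
\]
Insert $1=\sum_ju_j/(u_0+\dots+u_m)$. In the $j$-th term, integrate over $u_j$ first and put $U:=\sum_{k\ne j}u_k\le\sigma$. This replaces $e^{iu_jA_j}$ by $e^{-iUA_j}f_U(A_j)$, where
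\[
\hat f_U=\mu\hat f,\qquad\mu(t):=1_{\{t>U\}}(1-U/t)\zeta(t/\sigma),
\]
and $\zeta\in C_c^\infty$ equals $1$ on $[-1,1]$. The Fourier transform of $\mu$ has $L^1$-norm at most $C\|\mu\|_{L^2}^{1/2}\|\mu'\|_{L^2}^{1/2}\le C(\sigma/U)^{1/4}$. Hence $\|f_U\|_{L^\infty}\le C(\sigma/U)^{1/4}\|f\|_{L^\infty}$. Now use H\"older's inequality and $\int_0^\sigma(\sigma/U)^{1/4}U^{m-1}dU\le C\sigma^m$. Negative frequencies are treated in the same way.
\end{proof}

Fix $n\in\N$ and $\sigma,\kappa,C_0>0$. We call a random operator $Y$
\begin{itemize}
\item of \emph{type $\infty$} if $\tn{\sigma Y}_\infty\le C_0$ and $\tn{\sigma Y}_{2n}^{2n}\le C_0\kappa$;
\item of \emph{type $1$} if $\tn{\sigma Y}_1\le C_0\kappa$;
\item of \emph{type $2$} if $\tn{\sigma Y}_2^2\le C_0\kappa$.
\end{itemize}

\begin{lemma}\label{lem:chain}
Let $A_1,A_2$ be random selfadjoint contractions and $W:=A_1-A_2$. Let $\chi,\Pi$ be orthogonal projections and $\phi_1,\dots,\phi_{n+1}$ selfadjoint contractions such that
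\[
\chi\phi_1=\chi,\qquad\phi_j\Pi=\phi_j,\qquad\Pi W\Pi=0 .
\]
Suppose that, for $j\le n$ and $a=1,2$, the operator $\phi_jW$ is of type $2$ and
\[
[\phi_j,A_a]=V_{j,\infty}+V_{j,1}+V_{j,2},\qquad V_{j,\infty}=V_{j,\infty}\phi_{j+1},
\]
with $V_{j,p}$ of type $p$ (and depending on $a$). Then every $f$ of bandwidth $\sigma$ satisfies
\[
\tn{\chi\{f(A_1)-f(A_2)\}\chi}_1\le C(n,C_0)\,\kappa\,\|f\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $\sR_a:=(z-A_a)^{-1}$ and $\Pi^\perp:=1-\Pi$. A \emph{word} is a product $\chi\sR_aY_1\sR_aY_2\cdots\sR_aY_m$ with $1\le m\le n$ and the following properties. The letters $Y_1,\dots,Y_{m-1}$ are of type $\infty$. The last letter $Y_m$ is of type $1$ or $2$, or else $m=n$ and $Y_m$ is of type $\infty$. All sums below have at most $C(n)$ terms.

Take $a=1$ and put $\cL_0:=\chi\sR_1$ and $\cL_j:=\cL_{j-1}V_{j,\infty}\sR_1$. We may insert $\phi_j$ in front of the last resolvent in $\cL_{j-1}$. Since $\phi_j\sR_1=\sR_1\phi_j+\sR_1[\phi_j,A_1]\sR_1$, this gives
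\[
\cL_{j-1}=\cL_{j-1}\phi_j+\cL_{j-1}(V_{j,1}+V_{j,2})\sR_1+\cL_j .
\]
Summing over $j$ we obtain $\chi\sR_1=\sum_{j=1}^n\cL_{j-1}\phi_j+\mathcal W\sR_1$, where $\mathcal W$ is a sum of words. Multiply this on the right by $W\sR_2$ or by $\Pi^\perp$. Because $\sR_1W\sR_2=\sR_1-\sR_2$ and $\phi_jW=\phi_jW\Pi^\perp$, we find
\begin{align}
\chi(\sR_1-\sR_2)&=\sum_{j=1}^n\cL_{j-1}(\phi_jW)\,\Pi^\perp\sR_2+\mathcal W(\sR_1-\sR_2),\label{eq:c1}\\
\chi\sR_1\Pi^\perp&=\mathcal W\sR_1\Pi^\perp.\label{eq:c2}
\end{align}
So $\chi(\sR_1-\sR_2)\chi$ is a sum of terms $wX\chi$, where $w$ is a word and $X$ is $\Pi^\perp\sR_2$ or $\sR_1-\sR_2$. We must bound $\oint f(z)\,wX\chi\,dz$. When applying Lemma \ref{lem:peller}, we absorb any factor $\Pi^\perp$ into an adjacent letter.

Suppose the last letter $Y$ of $w$ is of type $2$. Split it as $Y'+Y''$ with $Y'':=Y1_{(1/\sigma,\infty)}(|Y|)$. Then $Y''$ is of type $1$, because $\|\sigma Y''\|_1\le\|\sigma Y\|_2^2$. Also $Y'$ is of type $2$ and $\|\sigma Y'\|\le1$. It therefore suffices to consider two cases.

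\emph{Case 1: the last letter of $w$ is of type $1$.} Apply Lemma \ref{lem:peller} with the exponents $(\infty,\dots,\infty,1)$.

\emph{Case 2: all letters of $w$ satisfy $\tn{\sigma Y}_\infty\le C$, and the last one is of type $2$ or $\infty$.} We have two choices of exponents for $w$. If all exponents are $\infty$, the product of the norms $\tn{\sigma Y_j}_{p_j}$ is at most $C$. With $(\infty,\dots,\infty,2)$ or $(2n,\dots,2n)$, respectively, the reciprocals add up to $1/2$ and the product is at most $C\kappa^{1/2}$.

Now write down \eqref{eq:c1} and \eqref{eq:c2} with $A_1,A_2$ interchanged and with $\bar z$ in place of $z$, and take adjoints. This shows that $X\chi$ is a sum of terms $\pm X'w'$. Here $X'$ is one of $\sR_1$, $\sR_2$, $\sR_1\Pi^\perp$, $\Pi^\perp\sR_2$, and $w'$ is a word written backwards with adjoint letters. Resolvents and letters alternate in $wX'w'$, so Lemma \ref{lem:peller} applies. If $w'$ contains a letter of type $1$, give that letter the exponent $1$ and all other letters the exponent $\infty$. Otherwise, give both $w$ and $w'$ exponents whose reciprocals add up to $1/2$. In either case we obtain the bound $C\kappa\|f\|_{L^\infty}$.
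\end{proof}

\subsection{A Gagliardo--Nirenberg inequality}

Define a measure $\nu$ on $\R^d$ by
\[
\int\psi\,d\nu:=\E\int_{Q_0}dx\int_{\R^d}dy\,\psi(x-y)|A(x,y)|^2 .
\]
Then $\int(1+|u|)^rd\nu(u)\le CM_r$. If $\mu(u)=\int\hat\mu(\xi)e^{i\xi\cdot u}d\xi$, the operator with kernel $\mu(x-y)A(x,y)$ is $\int\hat\mu(\xi)e^{i\xi\cdot x}Ae^{-i\xi\cdot x}d\xi$. It is covariant and has norm at most $\|\hat\mu\|_{L^1}$.

We say that $A$ has \emph{finite range} if $\nu$ has compact support. In that case the kernels $i(x_b-y_b)A(x,y)$, $b=1,\dots,d$, define bounded, selfadjoint, covariant operators $Z_b$.

\begin{lemma}\label{lem:gn}
If $A$ has finite range and $r\ge2$, then $\tau(|Z_b|^r)\le C(d,r)M_r$.
\end{lemma}

\begin{proof}
For covariant $Y$, translation invariance gives
\[
\|Y\|_\tau^2:=\E\|\chi_0Y\|_2^2=\sum_k\E\|\chi_0Y\chi_k\|_2^2=\E\|Y\chi_0\|_2^2 .
\]
Hence $\|YY'\|_\tau$ is bounded by both $\tn{Y}_\infty\|Y'\|_\tau$ and $\|Y\|_\tau\tn{Y'}_\infty$.

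The case $r=2$ is immediate. For $r>2$ we use real interpolation. Let $\zeta\in C_c^\infty(\R^d;[0,1])$ equal $1$ on $\Lambda_1$, and let $\rho>0$. Write $Z_b=Z'+Z''$, where the kernel of $Z'$ is that of $Z_b$ times $\zeta((x-y)/\rho)$. Then $\tn{Z'}_\infty\le C_1\rho$ and $\|Z''\|_\tau^2\le\int_{|u|>\rho}|u|^2d\nu$. The projection $E_\rho:=1_{(2C_1\rho,\infty)}(|Z_b|)$ satisfies
\[
2C_1\rho\|E_\rho\|_\tau\le\|Z_bE_\rho\|_\tau\le C_1\rho\|E_\rho\|_\tau+\|Z''\|_\tau<\infty .
\]
So $\tau(E_\rho)\le C\rho^{-2}\int_{|u|>\rho}|u|^2d\nu$, and
\[
\tau(|Z_b|^r)=C\int_0^\infty\rho^{r-1}\tau(E_\rho)\,d\rho\le C\int|u|^rd\nu .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

We may assume that $A$ has finite range. To see this, take $\mu\in C_c^\infty$ with $\hat\mu\ge0$ and $\mu(0)=1$. The kernels $\mu((x-y)/\rho)A(x,y)$ define covariant selfadjoint contractions whose $r$-th moments are at most $M_r$. They converge strongly to $A$ as $\rho\to\infty$, and so do bounded continuous functions of their restrictions. The trace norm is lower semicontinuous under strong convergence. By Fatou's lemma, \eqref{eq:loc1} and \eqref{eq:loc2} pass to the limit.

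Let $\mathcal P_G(Y)$ denote either $\chi_GY\chi_G$ or $\chi_GY\chi_{G^c}+\chi_{G^c}Y\chi_G$. The latter equals $\frac12(Y-JYJ)$ with $J=2\chi_G-1$. So both maps are contractions for all norms $\tn{\cdot}_p$. They multiply kernels by an indicator function. Put $A_1:=\mathcal P_G(A)$ and $A_2:=\mathcal P_{G'}(A)$. The estimates below do not depend on the point $y$ in \eqref{eq:defE}, and we write them for $y=0$.

Fix $n$ with $2n>r$ and radii $1=\rho_0<\rho_1<\dots<\rho_{2n+1}=3/2$. Let $\phi_j$ be the dilation by $R$ of a fixed smooth function with values in $[0,1]$, such that $\phi_j=1$ on $\Lambda_{\rho_{2j-2}R}$ and $\phi_j=0$ outside $\Lambda_{\rho_{2j-1}R}$. Let $\chi$, $\Pi_j$ and $\Pi$ be the projections onto $\Lambda_R$, $\Lambda_{\rho_{2j}R}$ and $\Lambda_{2R}$. The three algebraic hypotheses of Lemma \ref{lem:chain} hold, and $\Pi_j\phi_{j+1}=\Pi_j$. The kernel of $\phi_jW$ vanishes for $|x-y|<R/2$, so
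\[
\tn{\phi_jW}_2^2\le CR^d\nu\{|u|\ge R/2\}.
\]

\emph{The case $r<2$.} Take $V_{j,2}:=[\phi_j,A_a]$ and $V_{j,\infty}=V_{j,1}:=0$. Since $|\phi_j(x)-\phi_j(y)|\le C\min\{1,|x-y|/R\}$, Lemma \ref{lem:chain} gives
\[
\cE_{h_\sigma}(R)\le C\|h_\sigma\|_{L^\infty}\,\sigma^2R^d\int\min\{1,|u|/R\}^2\,d\nu .
\]
Now $\sum_{R\in\D}R^r\min\{1,|u|/R\}^2\le C|u|^r$. Summing over $R$ and $\sigma$ proves \eqref{eq:loc1}.

\emph{The case $r\ge2$.} Take $V_{j,2}:=[\phi_j,A_a]-\Pi_j[\phi_j,A_a]\Pi_j$. Its kernel vanishes for $|x-y|<cR$, so $\tn{V_{j,2}}_2^2\le CR^d\nu\{|u|\ge cR\}$. For the rest we use
\[
\phi_j(x)-\phi_j(y)=\int\hat\phi_j(\xi)\int_0^1i\xi\cdot(x-y)\,e^{it\xi\cdot x}e^{i(1-t)\xi\cdot y}\,dt\,d\xi .
\]
It shows that $\Pi_j[\phi_j,A_1]\Pi_j=\sum_{b=1}^d\mathcal M_b(\Pi_jZ_b\Pi_j)$, where
\[
\mathcal M_b(Y):=\mathcal P_G\Big(\int\hat\phi_j(\xi)\,\xi_b\int_0^1e^{it\xi\cdot x}\,Y\,e^{i(1-t)\xi\cdot x}\,dt\,d\xi\Big).
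\]
The same holds for $A_2$ with $G'$. The map $\mathcal M_b$ has norm at most $C/R$ for every $\tn{\cdot}_p$, and it commutes with right multiplication by $\phi_{j+1}$.

Split $Z_b$ into its spectral parts with $|Z_b|\le R/\sigma$ and $|Z_b|>R/\sigma$. Let $V_{j,\infty}$ and $V_{j,1}$ be the corresponding parts of $\sum_b\mathcal M_b(\Pi_jZ_b\Pi_j)$. Then $V_{j,\infty}=V_{j,\infty}\phi_{j+1}$ and $\tn{\sigma V_{j,\infty}}_\infty\le C$. For selfadjoint covariant $Y$ and $p\ge1$, Jensen's inequality gives
\[
\tn{\Pi_jY\Pi_j}_p^p\le\E\Tr\Pi_j|Y|^p\Pi_j\le CR^d\tau(|Y|^p).
\]
We use this with $p=2n$ for $V_{j,\infty}$ and with $p=1$ for $V_{j,1}$. With $\Psi(t):=\min\{t,t^{2n}\}$, Lemma \ref{lem:chain} then yields
\begin{equation}\label{eq:key}
\cE_{h_\sigma}(R)\le C\|h_\sigma\|_{L^\infty}R^d\Big(\sum_{b=1}^d\tau\big(\Psi(\sigma|Z_b|/R)\big)+\sigma^2\nu\{|u|\ge cR\}\Big).
\end{equation}
Since $1<r<2n$, summing geometric series gives, for $t\ge0$,
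\[
\sum_{R\in\D}R^r\Psi(\sigma t/R)\le C(\sigma t)^r,\qquad\sum_{\sigma\in\D}\sigma^{-r}\Psi(\sigma t/R)\le C(t/R)^r .
\]
Moreover $\sum_{R\in\D}R^r\nu\{|u|\ge cR\}\le CM_r$. The first of the two series and Lemma \ref{lem:gn} give
\[
\sum_{R\in\D}R^{r-d}\cE_{h_\sigma}(R)\le CM_r\sigma^r\|h_\sigma\|_{L^\infty}.
\]
Summing over $\sigma$ proves \eqref{eq:loc1}. For \eqref{eq:loc2}, fix $R$ and sum \eqref{eq:key} over $\sigma$. Use the second series, Lemma \ref{lem:gn}, and $\sum_{\sigma\in\D}\sigma^{2-r}<\infty$ for $r>2$. \qed

\section{Proof of Theorem \ref{th:algebraic}}\label{sec:algebraic}

Put $\delta:=1/(2d+2)$. Given $\ell>0$ and steps $k_0,\dots,k_d\in\G\cap[0,\delta\ell]$, let $\ell_I:=\ell-\sum_{i\in I}k_i$ for $I\subset\{0,\dots,d\}$. Note that $\ell_I\ge\ell/2$. For a function $F$ on $\G\cap(0,\infty)$, define
\[
\cD_F(\ell):=\sup_{k_0,\dots,k_d}\Big|\sum_I(-1)^{|I|}F(\ell_I)\Big| .
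\]
This quantity vanishes if $F$ is a polynomial of degree at most $d$. In the first part of the proof we bound $\cD_{F_h}$ by $\cE_h$. In the second part we recover the expansion from that bound.

\subsection{First part of the proof}

Fix the triangulation of $P$. For a vertex $v$ of it, the tangent cone $K_v$ is the union of the cones $\R_+(\Sigma-v)$ over the simplices $\Sigma$ containing $v$.

\begin{lemma}\label{lem:cone}
There is $c>0$ with the following property. Let $v$ be a vertex of a simplex $\Sigma$, and let $x\in\Sigma$ have barycentric coordinate at least $\delta$ at $v$. Then $P$ and $v+K_v$ coincide on $x+\Lambda_c$.
\end{lemma}

\begin{proof}
Let $X$ be the union of the following closed sets: the simplices not containing $v$, and the sets $\{v+t(y-v):t\ge1,\ y\in\Sigma'\}$, where $\Sigma'$ is the facet opposite to $v$ in a simplex containing $v$. The symmetric difference of $P$ and $v+K_v$ lies in $X$. Every point of the segment $[v,x]$ has a positive barycentric coordinate at $v$. So it lies in no face of the triangulation that omits $v$. Hence $x\notin X$, and the claim follows by compactness.
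\end{proof}

Let $\Sigma$ be a simplex of $P$ with vertices $v_0,\dots,v_d$. Suppressing $\Sigma$ in the notation, put
\[
z_I:=\sum_{i\in I}k_iv_i\in\G^d,\qquad G_I:=\ell_IP+z_I .
\]
Write the points of $\ell\Sigma$ as $\sum_jt_jv_j$ with $t_j\ge0$ and $\sum_jt_j=\ell$. Then $\ell_I\Sigma+z_I$ is the part of $\ell\Sigma$ where $t_j\ge k_j$ for all $j\in I$. Up to null sets it is partitioned into the convex \emph{cells}
\[
\cC_{I,i}:=\{t_j\ge k_j\text{ for all }j\in I,\ \ t_i=\max\nolimits_jt_j\},\qquad i=0,\dots,d .
\]
Thus the sets $\cC_{I,i}-z_I$, for all $\Sigma$ and $i$, partition $\ell_IP$.

For $i\notin I$ we claim that
\begin{equation}\label{eq:cells}
\cC_{I,i}=\cC_{I\cup\{i\},i},\quad\text{and }G_I,\ G_{I\cup\{i\}}\text{ coincide within distance }c\ell/2\text{ of this cell.}
\end{equation}
On either cell we have $t_i\ge2\delta\ell\ge k_i+\delta\ell$, which proves the first assertion. It also shows that the barycentric coordinate at the $i$-th vertex is at least $\delta$, both in $\ell_I\Sigma+z_I$ and in $\ell_{I\cup\{i\}}\Sigma+z_{I\cup\{i\}}$. These two simplices have the same $i$-th vertex $\ell_Iv_i+z_I$. By Lemma \ref{lem:cone}, both $G_I$ and $G_{I\cup\{i\}}$ coincide with $\ell_Iv_i+z_I+K_{v_i}$ near the cell. This proves \eqref{eq:cells}.

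By covariance, $F_h(\ell_I)=\sum_\Sigma\sum_i\E\Tr\chi_{\cC_{I,i}}h(A_{G_I})$. Pairing $I$ with $I\cup\{i\}$ gives
\begin{equation}\label{eq:pair}
\sum_I(-1)^{|I|}F_h(\ell_I)=\sum_\Sigma\sum_{i=0}^d\sum_{I\not\ni i}(-1)^{|I|}\,\E\Tr\chi_{\cC_{I,i}}\{h(A_{G_I})-h(A_{G_{I\cup\{i\}}})\}.
\end{equation}
Let $\ell$ be large and let $R_\ell$ be the largest element of $\D$ not exceeding $c\ell/4$. Each cell is covered by a bounded number of cubes $y+\Lambda_{R_\ell}$ with centers in the cell. By \eqref{eq:cells} and \eqref{eq:pair},
\begin{equation}\label{eq:DE}
\cD_{F_h}(\ell)\le C\,\cE_h(R_\ell).
\end{equation}

\subsection{Second part of the proof}

The function $F_h$ is Borel and locally bounded. So Theorem \ref{th:algebraic} follows from \eqref{eq:DE} and the next lemma. The first step in its proof is a version of Whitney's theorem \cite{Wh} on functions with small differences.

\begin{lemma}\label{lem:whitney}
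Let $F$ be a locally bounded Borel function on $\G\cap(0,\infty)$, let $r>0$, and put
\[
e_j:=2^{j(r-d)}\sup\{\cD_F(\ell):2^{j-1}\le\ell\le2^{j+2}\}.
\]
If $\sum_je_j<\infty$, then $F$ has an expansion \eqref{eq:exp1}. If $\sup_je_j<\infty$, then $F$ has an expansion \eqref{eq:exp2}.
\end{lemma}

\begin{proof}
Let $j$ be large. Put $N:=d+1$, $K:=\lfloor\delta2^{j-1}/N\rfloor$ and $w_j:=2^{j(d-r)}e_j$. Write $T^kF:=F(\cdot-k)$. Let $M$ be the average of $T^k$ over $k\in\G\cap[0,K)$, and let $S:=M^N$. Let $\partial:=1-T$ if $\G=\Z$, and $\partial:=d/d\ell$ if $\G=\R$. Then $\partial^NS=K^{-N}(1-T^K)^N$. Define
\[
F^{(j)}:=F-(1-S)^NF=\sum_{i=0}^{N-1}(1-S)^iSF .
\]
The operator $1-S$ is an average of the $1-T^k$ with $k\le NK\le\delta2^{j-1}$. Also $(1-S)^i$ involves only shifts smaller than $2^{j-1}$ for $i<N$. So on $[2^j,2^{j+2}]$ we have
\[
|F-F^{(j)}|\le w_j,\qquad|\partial^NF^{(j)}|\le2^NK^{-N}w_j .
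\]
By Newton's or Taylor's formula, there is a polynomial $p_j(L)=\sum_{m=0}^da_{m,j}L^{d-m}$ such that
\begin{equation}\label{eq:pj}
|F-p_j|\le Cw_j\qquad\text{on }\G\cap[2^j,2^{j+2}].
\end{equation}
Hence $|p_{j+1}-p_j|\le C(w_j+w_{j+1})$ on $\G\cap[2^{j+1},2^{j+2}]$. Lagrange interpolation at $d+1$ equally spaced points gives
\[
|a_{m,j+1}-a_{m,j}|\le C2^{j(m-r)}(e_j+e_{j+1}).
\]

Suppose $(e_j)$ is summable. For $m\le r$, the sequence $a_{m,j}$ has a limit $a_m$, and $a_{m,j}-a_m=o(2^{j(m-r)})$. For $m>r$ we have $a_{m,j}=o(2^{j(m-r)})$. Inserting this in \eqref{eq:pj} gives \eqref{eq:exp1}.

If $(e_j)$ is only bounded, the same estimates hold for $m\neq r$ with $O$ in place of $o$. For $m=r$ we get $a_{m,j}=O(j)$. This gives \eqref{eq:exp2}.
\end{proof}

\begin{remark}\label{rem:cones}
Let $\Sigma^v$ be the part of $\Sigma$ where the barycentric coordinate at $v$ is the largest. By Lemma \ref{lem:cone} and covariance,
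\[
F_h(L)=\sum_\Sigma\sum_{v\text{ vertex of }\Sigma}\E\Tr\chi_{L(\Sigma^v-v)}\,h(A_{K_v})\,\chi_{L(\Sigma^v-v)}+O(\cE_h(R_L)).
\]
So the coefficients in Theorem \ref{th:main} can be read off from the $L$-independent operators $h(A_{K_v})$. For cubes these are the model operators of \cite{Di}.
\end{remark}

\section{Proof of Theorem \ref{th:rough}}\label{sec:rough}

We again estimate $\cD_F(\ell)$. The frequencies of the test function below $\ell^{1-\eps}$ are handled by Theorem \ref{th:analytic}. For the higher frequencies we decouple the cells and control the error by the spectral shift function. In general, decoupling costs a surface term $\ell^{d-1}$. For the entropy of a projection it costs only $\ell^{d-2}$.

\subsection{Decoupling the cells}

Let $0<q<1$ and $1/p=1-q$. Let $X,Y$ be selfadjoint operators in the Schatten class of order $q$, with spectra in an interval $J\ni0$. Let $u$ be absolutely continuous on $J$, with $u(0)=0$ and $u'\in L^p(J)$. Then
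\begin{equation}\label{eq:ssf}
|\Tr u(X)-\Tr u(Y)|\le\|u'\|_{L^p(J)}\|X-Y\|_q^q .
\end{equation}
Indeed, the left-hand side is $|\int_Ju'\xi|$, where $\xi$ is the difference of the eigenvalue counting functions, that is, Krein's spectral shift function. Combes, Hislop and Nakamura \cite{CHN} proved that $\|\xi\|_{L^{1/q}}\le\|X-Y\|_q^q$; see also \cite{HS}.

\begin{lemma}\label{lem:decouple}
Assume $(\cK_\infty)$ and let $0<q\le1/2$. Let $D,D'$ be two different sets of the partition $\{\cC_{I,i}-z_I\}_{\Sigma,i}$ of $G:=\ell_IP$. Then, uniformly in the steps $k_j$,
\begin{align}
\E\|\chi_DA\chi_{D'}\|_q^q+\E\|\chi_DA\chi_{G^c}\|_q^q&\le C\ell^{d-1},\label{eq:d1}\\
\E\|\chi_DA\chi_{G^c}A\chi_{D'}\|_q^q&\le C\ell^{d-2},\label{eq:d2}\\
\E\|\chi_{\cC_{I,i}}A(\chi_{G_I}-\chi_{G_{I\cup\{i\}}})\|_q^q&=O(\ell^{-\infty}).\label{eq:d3}
\end{align}
\end{lemma}

\begin{proof}
Up to a null set, $P^c$ is a finite union of convex polyhedra $K$ with nonempty and disjoint interiors. So we may replace $G^c$ by one of the sets $\ell_IK$. Any two of the sets $D$, $D'$, $\ell_IK$ are separated by a hyperplane whose normal belongs to a fixed finite set. For two cells of the same simplex it is a level set of some $t_i-t_j$. In all other cases it is a dilate of a fixed hyperplane. Each of the three sets contains a cube of side $c\ell$. For the cells this holds because $\cC_{I,i}$ contains $\{t_j\ge\delta\ell\text{ for all }j,\ t_i=\max_jt_j\}$.

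Decompose into unit cubes and use that $\|\cdot\|_q^q$ is subadditive. Then \eqref{eq:d1} follows from $(\cK_\infty)$ and the separation by a hyperplane. In the same way, \eqref{eq:d3} follows from \eqref{eq:cells}.

For \eqref{eq:d2} we also use $\|XY\|_q\le\|X\|_{2q}\|Y\|_{2q}$ and the Cauchy--Schwarz inequality. For every $N$ this gives the bound
\[
C_N\sum_{n:\,Q_n\cap\ell_IK\ne\emptyset}(1+\dist(n,D))^{-N}(1+\dist(n,D'))^{-N}.
\]
It suffices to show that, for $\rho\ge1$, at most $C\rho^{d+2}\ell^{d-2}$ lattice points lie within distance $\rho$ of all three sets. This is clear if $\rho\ge c'\ell$. Let $\rho<c'\ell$ with $c'$ small. Any such point is within distance $\rho$ of all three separating hyperplanes.

If two of the hyperplanes are not parallel, the point is within distance $C\rho$ of their intersection. There are at most $C\rho^2\ell^{d-2}$ such points near $D$. If all three are parallel, project the three sets onto the common normal. We obtain three non-overlapping intervals, each of length at least $c\ell$. No point is within distance $C\rho$ of all of them.
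\end{proof}

\subsection{Proof of part (i)}

Fix small $\eps>0$ and $0<q<\min\{s-1,1/2\}$, and let $1/p=1-q$. Given a large $\ell$, choose $\sigma\in\D$ with $\ell^{1-\eps}\le\sigma<2\ell^{1-\eps}$. Write
\begin{equation}\label{eq:split}
h=f+u,\qquad f:=h*\varphi_\sigma-(h*\varphi_\sigma)(0).
\end{equation}
Then $f(0)=u(0)=0$. Bernstein's inequality gives $\|h_{\sigma'}'\|_{L^p}\le C\sigma'^{\,1+q}\|h_{\sigma'}\|_{L^1}$. Summing over $\sigma'>\sigma$, we get
\begin{equation}\label{eq:high}
\|u'\|_{L^p}\le C\sigma^{1+q-s}.
\end{equation}

Adding a constant to the test function does not change $\cE$. Also $\|h*\varphi_\sigma\|_{B^r_{\infty,1}}\le C_r\sigma^r$ for all $r\ge2$. So \eqref{eq:loc1} and \eqref{eq:DE} give $\cD_{F_f}(\ell)\le C_r\sigma^r\ell^{d-r}$, which is $O(\ell^{-\infty})$.

For $u$, compare $A_{\ell_IP}$ with the direct sum of the $A_D$ over the sets $D$ of the partition. By \eqref{eq:ssf}, \eqref{eq:d1} and covariance,
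\[
F_u(\ell_I)=\sum_\Sigma\sum_i\E\Tr u(A_{\cC_{I,i}})+O(\ell^{d-1}\|u'\|_{L^p}).
\]
By \eqref{eq:cells}, the main terms cancel exactly in the alternating sum over $I$. Hence $\cD_{F_h}(\ell)\le C\ell^{d-1}\sigma^{1+q-s}$. Since $\eps$ and $q$ are arbitrarily small, $\cD_{F_h}(\ell)=O(\ell^{d-r})$ for every $r<s$. Now apply Lemma \ref{lem:whitney}. \qed

\subsection{Proof of part (ii)}

As in \cite{EPS}, we work with
\[
N_G:=A_G-A_G^2=\chi_GA\chi_{G^c}A\chi_G .
\]
Define an even function $\Theta$ on $[-\frac12,\frac12]$ by $\eta_\alpha(\lambda)=\Theta(\sqrt{\lambda(1-\lambda)})$. Then $\Tr\eta_\alpha(A_G)=\Tr\Theta(N_G^{1/2})$.

The function $\eta_\alpha$ is analytic in $(0,1)$ and even about $1/2$. So $\Theta(\mu)$ is analytic at every $\mu$ with $0<|\mu|\le1/2$. Near $\mu=0$, the variable $\lambda=\mu^2+O(\mu^4)$ is an analytic function of $\mu$. For $\alpha\ne1$ we have
\begin{equation}\label{eq:renyi}
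(1-\alpha)\eta_\alpha(\lambda)=\alpha\log(1-\lambda)+\log\big(1+\lambda^\alpha(1-\lambda)^{-\alpha}\big).
\end{equation}
So near $0$, the function $\Theta$ is the sum of a smooth function and a function as in \eqref{eq:cusp}, for any $\gamma<2\alpha$. By inspection this also holds for $\alpha=1$. Thus $\Theta$ has an even, compactly supported extension that lies in $B^s_{1,\infty}$ for all $s<1+2\alpha$.

Fix such an $s>1$ and split $\Theta=f+u$ as in \eqref{eq:split}. Both parts are even, and \eqref{eq:high} holds. Since $\widetilde A_G^2=N_G+N_{G^c}$ commutes with $\chi_G$, we have $f(N_G^{1/2})=\chi_Gf(\widetilde A_G)\chi_G$. So \eqref{eq:pair} and \eqref{eq:DE} hold for $\E\Tr f(N_{\ell P}^{1/2})$, with $\widetilde A$ in place of $A$. As before, Theorem \ref{th:analytic} shows that $f$ contributes $O(\ell^{-\infty})$ to $\cD$.

Put $\tilde u(t):=u(\sqrt t)$. For $p_1>1$ close enough to $1$, H\"older's inequality gives
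\[
\|\tilde u'\|_{L^{p_1}(0,1)}^{p_1}=\int_0^1|u'(\mu)|^{p_1}(2\mu)^{1-p_1}d\mu\le C\|u'\|_{L^p}^{p_1}.
\]
We apply \eqref{eq:ssf} to $\tilde u$ with the exponent $p_1$. The off-diagonal blocks of $N_{\ell_IP}$ are estimated in \eqref{eq:d2}. Hence
\[
\E\Tr\tilde u(N_{\ell_IP})=\sum_\Sigma\sum_i\E\Tr\tilde u(\chi_{\cC_{I,i}}N_{G_I}\chi_{\cC_{I,i}})+O(\ell^{d-2}\|u'\|_{L^p}).
\]
By \eqref{eq:cells}, \eqref{eq:d3} and \eqref{eq:ssf}, the main terms for $I$ and $I\cup\{i\}$ differ by $O(\ell^{-\infty})$. Therefore $\cD_{F_{\eta_\alpha}}(\ell)\le C\ell^{d-2}\sigma^{1+q-s}$. It follows that $\cD_{F_{\eta_\alpha}}(\ell)=O(\ell^{d-r})$ for every $r<2+2\alpha$, and Lemma \ref{lem:whitney} gives the expansion.

Finally, $|\Theta(\mu)|\le C|\mu|^q$ for small $q$. So $F_{\eta_\alpha}(L)\le C\,\E\|\chi_{LP}A\chi_{(LP)^c}\|_q^q=O(L^{d-1})$ by \eqref{eq:d1}. Hence $a_0=0$. \qed

\section{Proof of Theorem \ref{th:optimal}}\label{sec:optimal}

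Part (i) is a lattice point count. Parts (ii) and (iii) use operators whose restrictions can be diagonalized explicitly. We write $\nabla_kF:=F-F(\cdot-k)$.

\subsection{Proof of part (i)}

For $x,y\in\R^d$ put
\[
N(x,y):=\Big\lceil\max\Big\{\sum_ix_i,\sum_iy_i\Big\}\Big\rceil-\sum_i\lfloor\min\{x_i,y_i\}\rfloor\ge0 .
\]
Then $1+N(x,y)$ is comparable to $1+|x-y|$. The number of $z\in\Z^d$ such that $x+z$ and $y+z$ both lie in $L\Delta_d$ is $\binom{L-N+d}{d}$ if $L\ge N=N(x,y)$, and zero otherwise.

Let $\nu_N$ be the integral of $\E|A(x,y)|^2$ over $\{x\in Q_0,\ N(x,y)=N\}$. Then $\sum_N\nu_N<\infty$, and $(\cK_r)$ is equivalent to $\sum_NN^r\nu_N<\infty$. Since $F_h(L)=\E\|A_{LP}\|_2^2$, we have
\begin{equation}\label{eq:gen}
\sum_{L\ge0}F_h(L)w^L=(1-w)^{-d-1}\sum_{N\ge0}\nu_Nw^N .
\end{equation}
In particular $F_h=O(L^d)$, so the approximating polynomial has degree at most $d$.

By \eqref{eq:gen}, $\nabla_k^{d+1}F_h$ has the generating function $(1+w+\dots+w^{k-1})^{d+1}\sum_N\nu_Nw^N$. The first factor has nonnegative coefficients, and for $j<k$ the coefficient of $w^j$ is $\binom{j+d}d$. With $k=\lfloor\delta L\rfloor$ we obtain
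\[
\sum_{k/2\le j<k}\nu_{L-j}\le Ck^{-d}\,\nabla_k^{d+1}F_h(L)=O(L^{-r}).
\]
So $\sum_{L\le N\le2L}\nu_N=O(L^{-r})$, which gives $(\cK_{r'})$ for all $r'<r$.

Now let $r=d$. Then \eqref{eq:gen} shows that $g(t):=\sum_N\nu_Ne^{-tN}$ is a polynomial in $e^{-t}$ up to $O(t^d)$ as $t\downarrow0$. Hence
\[
\sum_N\nu_Ne^{-tN}(1-e^{-tN})^d=\sum_{j=0}^d(-1)^j\binom djg((j+1)t)=O(t^d).
\]
Dividing by $t^d$ and using Fatou's lemma, we get $\sum_NN^d\nu_N<\infty$. \qed

\subsection{Proof of part (ii)}

Fix two orthonormal functions supported in $(0,1/d)^d$, and let $\psi_n,\psi_n'$ be their translates by $n\in\Z^d$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors. Define $A\psi_n:=\frac12(\psi_{n+\mathbf e_1}+\psi_{n-\mathbf e_1})$, and let $A$ vanish on the orthogonal complement of the $\psi_n$. With $N:=L+1$,
\[
F_h(L)=L^{d-1}\sum_{j=1}^{N-1}h\big(\cos(\pi j/N)\big).
\]
Take $\zeta\in C_c^\infty((0,\pi/2))$ with $\int\zeta=1$, and put $\hat\zeta(t):=\int\zeta(\theta)e^{-it\theta}d\theta$. Define $h$ to be zero outside $[-1,1]$, and
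\[
h(\cos\theta):=\zeta(\theta)\sum_{l\ge0}2^{-lr}e^{i2^l\theta},\qquad0\le\theta\le\pi .
\]
The lacunary series lies in $B^r_{\infty,\infty}$. This space is stable under smooth cutoffs and local diffeomorphisms, so $h\in B^r_{\infty,\infty}$. Poisson summation gives
\[
F_h(L)=\frac{L^{d-1}N}{\pi}\sum_{k\in\Z}\sum_{l\ge0}2^{-lr}\hat\zeta(2kN-2^l).
\]
The terms with $k=0$ form a polynomial $p_0(L)$. Now consider $k\neq0$.

If $N=3\cdot2^j$, then $|2kN-2^l|\ge N/3$ for all $l$. So $F_h-p_0=O(L^{-\infty})$ along this sequence. If $N=2^j$, then $2kN-2^l$ is either zero or at least $N$ in modulus. It vanishes for exactly one $k$ if $l>j$, and for none otherwise. So $F_h-p_0\sim cL^{d-r}$ with $c>0$ along this sequence.

Suppose that $F_h-p=o(L^{d-r})$ for a polynomial $p$. The first sequence forces $p-p_0=o(L^{d-r})$, and this contradicts the second. \qed

\subsection{Proof of part (iii)}

The vectors
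\[
\tfrac12\big(\psi_n+\psi_{n+\mathbf e_1}+\psi'_{n+\mathbf e_d}-\psi'_{n+\mathbf e_1+\mathbf e_d}\big),\qquad n\in\Z^d,
\]
are orthonormal. Let $A$ be the projection onto their closed span. It is a direct sum over \emph{ladders}. A ladder consists of the $\psi$'s on a lattice line parallel to $\mathbf e_1$, together with the $\psi'$'s on the translate of that line by $\mathbf e_d$.

The functions $\psi_n,\psi_n'$ are supported in $LP$ if all $n_i\ge0$, $n_1+\dots+n_{d-1}\le L-1$ and $n_d\le L-1$. Otherwise they vanish on $LP$. Fix $n_2,\dots,n_{d-1}\ge0$ with $k:=L-n_2-\dots-n_{d-1}\ge1$. The corresponding ladders meet $LP$ in two ways.
\begin{itemize}
\item For $L-1$ of them, $LP$ contains $k$ sites of both lines. Apart from $0$ and $1$, the restriction of $A$ has only the double eigenvalue $1/2$.
\item For two of them, $LP$ contains $k$ sites of one line only. The restriction of $A$ is tridiagonal, with $1/2$ on the diagonal and $\pm1/4$ next to it. Its eigenvalues are $\sin^2(\pi j/(2k+2))$, $j=1,\dots,k$.
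\end{itemize}
Put $\Phi(\theta):=\eta_\alpha(\sin^2\theta)$ and $s(k):=\sum_{j=1}^k\Phi(\pi j/(2k+2))$. With the summation operator $\mathcal Sg(L):=\sum_{k=1}^Lg(k)$, we conclude that $F_{\eta_\alpha}$ is a polynomial plus $2\mathcal S^{d-2}s$.

The function $\Phi$ is $\pi/2$-periodic, vanishes at $0$, and is smooth outside $\frac\pi2\Z$. By \eqref{eq:renyi}, near $0$ it is the sum of three terms:
\begin{itemize}
\item a smooth function;
\item $(1-\alpha)^{-1}|\theta|^{2\alpha}$, or $-2\theta^2\log|\theta|$ if $\alpha=1$;
\item a function as in \eqref{eq:cusp} with some $\gamma>2\alpha$.
\end{itemize}
Away from the origin, the Fourier transforms of $|\theta|^{2\alpha}$ and $\theta^2\log|\theta|$ are $-2\Gamma(1+2\alpha)\sin(\pi\alpha)|t|^{-1-2\alpha}$ and $2\pi|t|^{-3}$. So for $\alpha\notin\{2,3,\dots\}$ the Fourier coefficients of $\Phi$ satisfy $\Phi_m\sim c|m|^{-1-2\alpha}$ with real $c\ne0$. Therefore
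\[
s(k)=(k+1)\sum_{m\in\Z}\Phi_{m(k+1)}=(k+1)\Phi_0+E(k),\qquad E(k)\sim c'k^{-2\alpha},\quad c'\neq0 .
\]

It remains to show that $\mathcal S^{d-2}E$ is not a polynomial $p$ up to $o(L^{d-2-2\alpha})$. Suppose it is. Since $\mathcal S^{d-2}E=o(L^{d-2})$, the degree of $p$ is less than $d-2$. Hence, with $k=\lfloor\delta L\rfloor$,
\[
\sum_{0\le j_1,\dots,j_{d-2}<k}E(L-j_1-\dots-j_{d-2})=\nabla_k^{d-2}\mathcal S^{d-2}E(L)=o(L^{d-2-2\alpha}).
\]
But the $k^{d-2}$ terms on the left all have the same sign and are of order $L^{-2\alpha}$. This is a contradiction. \qed

\end{document}
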